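\documentclass[a4paper,12pt]{elsarticle}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newproof{proof}{Proof}

\newcommand{\CF}{\mathit{CF}}
\newcommand{\lalt}{\prec_{alt}}
\newcommand{\res}[2]{\langle #1\rangle_{#2}}

\begin{document}

\begin{frontmatter}
\title{Comma-free codes of even length and sampling schemes: an approach through Galois words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Comma-free codes were introduced in 1957 as a model for the genetic code. Such a code of length $n$ over $\sigma$ letters contains at most one word from each primitive conjugacy class, hence at most $\sigma^n/n$ words. For odd $n$ every class can be used [Eastman 1965]. For even $n$ the classical bounds [Golomb et al.\ 1958] leave a gap of a factor $e$. We close this gap: an explicit code has $(1-O((1+\log_\sigma n)/n))\,\sigma^n/n$ words, for every alphabet. We also show that for each even $n$ a positive fraction of the classes must be left out, however large the alphabet. The construction uses marks related to Galois words, which are used in [Giancarlo et al.\ 2020] to compute the Alternating Burrows-Wheeler Transform. Finally, we apply the same tool to the sampling of one $k$-mer out of every $w$ consecutive ones. When $k\equiv1\pmod w$, the lower bound of [Kille et al.\ 2025] on the density of forward schemes is conjectured to be exact. We attain it up to an additive term $e^{-\Omega(\sqrt{w+k})}$ over every alphabet.
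\end{abstract}
\end{frontmatter}

\section{Introduction}

Crick, Griffith and Orgel proposed in 1957 that genetic messages could be read without punctuation~\cite{CGO}. The resulting notion is that of a \emph{comma-free code}: a set of words of length $n$, none of which can be read across the junction of two words of the set. Golomb, Gordon and Welch~\cite{GGW} observed that such a code has at most one word in each conjugacy class of primitive words. They conjectured that this bound is attained for odd $n$. Eastman proved the conjecture~\cite{Eastman}, and Scholtz gave a second construction~\cite{Scholtz}.

Even lengths are much less understood (see~\cite{Lev} for a survey). Let $\CF(\sigma,n)$ be the largest size of a comma-free code over $\sigma$ letters. In~\cite{GGW} it is shown that $\alpha_n=\lim_{\sigma\to\infty}\CF(\sigma,n)/\sigma^n$ exists, and that $1/(en)<\alpha_n\leq 1/n$ for even $n$. Over a fixed alphabet, the best general constructions known to us are the prefix-synchronized and the non-overlapping codes~\cite{Gilbert,Lev,Blackburn}, which also lose a factor $e$ asymptotically. In the other direction, some class has to be left out once $\sigma$ is large in terms of $n$~\cite{GGW,Jiggs,TGG}.

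Conjugacy classes also govern a more recent problem. A \emph{sampling scheme}~\cite{SWA,Roberts} selects one out of every $w$ consecutive factors of length $k$ of a text, and aims at selecting few positions overall. Kille et al.~\cite{Kille} bounded the density of \emph{forward} schemes from below by treating each class of words of length $n=w+k$ separately. They conjectured that the bound is exact when $k\equiv1\pmod w$. This is supported by computations for small parameters and by the mod-minimizer~\cite{GKP}, which attains the bound in the limit $\sigma\to\infty$. For $w=2$ the question concerns independent sets of de Bruijn graphs, and the primes $n\leq17$ are treated in~\cite{Lich,MN}. For fixed $\sigma$, the bounds proved for random minimizers~\cite{ZKM} and mod-minimizers exceed the conjectured value by a term of order at least $(\log n)/n^2$. The recent scheme of~\cite{GK} for $k=1$ comes close to it in experiments.

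A related work is the study of the Alternating Burrows-Wheeler Transform by Giancarlo, Manzini, Restivo, Rosone and Sciortino~\cite{ABWT}. There, a class is represented by its least rotation in the alternating order, the \emph{Galois word}. This rotation is recognized from its suffixes, with no need to wrap around, and its borders are restricted. Moreover, sorting is done on blocks whose length is a multiple of the period of the order. Our constructions resemble both devices. We use short Galois words, separated from all their suffixes by one common threshold, as \emph{marks} inside long words. For sampling, we round the length of the marks to a multiple of $w$.

In this paper we prove that $\CF(\sigma,n)\sim\sigma^n/n$ as $n\to\infty$ through even values, uniformly in $\sigma\geq2$. In particular $n\alpha_n=1-O(1/n)$. We also prove that $\alpha_n<1/n$ for every even $n$.

We then build, for all $k\equiv1\pmod w$, a forward scheme that meets the bound of~\cite{Kille} exactly on all but a fraction $e^{-\Omega(\sqrt n)}$ of the words. A similar result holds for $k\equiv0\pmod w$ and $w\leq\sqrt n$. This determines the optimal density up to an error smaller than any power of $1/n$. It does not prove the conjectured equality.

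Several ingredients come from earlier work. Putting the extremal letter at the center of a codeword goes back to the treatment of odd lengths in~\cite{GGW}. Our marks are an alternating version of the codes of Gilbert and Levenshtein~\cite{Gilbert,Lev}, which could be used in their place. The value of non-overlapping words for sampling was pointed out in~\cite{FNK,GK}, and reducing a position modulo $w$ is the idea of~\cite{GKP}.

\section{Preliminaries}\label{sec:prel}

Let $\Sigma$ be an ordered alphabet of size $\sigma\geq2$. We do not assume that $\sigma$ is constant, and all implied constants are absolute. Positions in a finite word start from $0$, and $x[i,j]$ is the factor of $x$ from position $i$ to position $j$, empty if $j<i$. If $|x|=n$, we write $x^\infty$ for the bi-infinite word with $x^\infty[i]=x[i\bmod n]$. Random words are uniformly distributed.

The words $uv$ and $vu$ are \emph{conjugate}. A word of length $n$ is \emph{primitive} if it has $n$ distinct conjugates. We denote by $M(n)\leq\sigma^n/n$ the number of conjugacy classes of primitive words of length $n$.

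Let $|x|=|y|$ and $0<\ell<|x|$. We say that $x$ \emph{overlaps} $y$ in $\ell$ letters if the suffix of length $\ell$ of $x$ is a prefix of $y$. A set of words of equal length is \emph{non-overlapping} if none of its words overlaps itself or another one.

A set $C\subseteq\Sigma^n$ is \emph{comma-free} if, for all $x,y\in C$, no word of $C$ occurs in $xy$ at a position $s$ with $0<s<n$. Taking $x=y$ shows that the words of $C$ are primitive and pairwise non-conjugate. Hence $\CF(\sigma,n)\leq M(n)$.

In the \emph{alternating order}, if $x$ and $y$ first differ at position $i$, then $x\lalt y$ when $i$ is even and $x[i]<y[i]$, or when $i$ is odd and $x[i]>y[i]$. If $x$ is a proper prefix of $y$, then $x\lalt y$ when $|x|$ is even, and $y\lalt x$ otherwise. A \emph{Galois word}~\cite{Reut} is a primitive word that is the least of its conjugates in this order.

\section{Galois words and marks}\label{sec:marks}

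In this section we introduce the marks and prove the counting lemmas used in the rest of the paper. We first recall two known properties, proved in~\cite[Section~7]{ABWT} (see also~\cite{Reut,DRR}).

\begin{proposition}\label{prop:galois}
A primitive word is a Galois word if and only if it is $\lalt$-smaller than each of its nonempty proper suffixes. A Galois word can overlap itself only in an odd number of letters.
\end{proposition}

The proposition compares a word with its own suffixes. We need to compare it with the suffixes of other words as well, so we put a common threshold between words and suffixes.

Let $\varphi:\Sigma\to\{0,1\}$ send the $\lfloor\sigma/2\rfloor$ smallest letters to $0$ and the others to $1$, and extend $\varphi$ to words. Let $\beta=\lfloor\sigma/2\rfloor/\sigma$. Then $1/3\leq\beta\leq1/2$ and $2/9\leq\beta(1-\beta)\leq1/4$.

\begin{definition}
Given $m\geq9$, let $r$ be the least integer such that $(\beta(1-\beta))^r\leq1/(2m)$, and let $\theta=(01)^r$. We denote by $U_m$ the set of words $u\in\Sigma^m$ such that $\varphi(u)$ begins with $\theta$, has no other occurrence of $\theta$, and ends with $11$.
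\end{definition}

The threshold $\theta$ is the $\lalt$-least binary word of its length. Every nonempty proper suffix of $\varphi(u)$ has a mismatch with $\theta$, so $\varphi(u)$ is a Galois word by Proposition~\ref{prop:galois}.

\begin{lemma}\label{lem:U}
The set $U_m$ is non-overlapping, and $|U_m|\geq\sigma^m/(144m)$.
\end{lemma}

\begin{proof}
An overlap of at least $2r$ letters would give a second occurrence of $\theta$. A shorter overlap would give a prefix of $\theta$ that equals $1$ or ends with $11$. Both are impossible.

Let $\pi=(\beta(1-\beta))^r$. The choice of $r$ gives $1/(9m)<\pi\leq1/(2m)$. It also gives $r\leq\lceil\log_4 2m\rceil$, so $2r+3\leq m$. For a random $u\in\Sigma^m$, the word $\varphi(u)$ has the form $\theta\,1\,y\,11$ with probability $\pi(1-\beta)^3\geq\pi/8$. We condition on this event. Since $\theta$ begins with $0$ and does not contain $11$, any further occurrence of $\theta$ lies inside $y1$. There are fewer than $m-1$ possible positions. Each has probability $\pi$, except the last, which has probability at most $2\pi$. Hence a further occurrence has probability at most $m\pi\leq1/2$, and $|U_m|/\sigma^m\geq\pi/16$.\qed
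\end{proof}

A \emph{mark} of a word is an occurrence of a word of $U_m$ in it. We identify a mark with its starting position, but a mark is called \emph{smaller} than another when the word it spells is $\lalt$-smaller. By Lemma~\ref{lem:U}, distinct marks occupy disjoint intervals.

\begin{definition}
The \emph{anchor} of a finite word that has marks is its smallest mark, the leftmost one in case of ties. A word is \emph{headed} if it begins with a mark that is strictly smaller than all its other marks. A word $x$ of length $n$ is \emph{regular} if at least two marks of $x^\infty$ start in $[0,n)$, and all the marks starting there spell different words.
\end{definition}

A regular word is primitive, and its conjugates are regular. So we may also speak of regular classes.

\begin{lemma}\label{lem:headed}
There are at most $\sigma^\ell/\ell$ headed words of length $\ell$.
\end{lemma}

\begin{proof}
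Let $x$ be headed. No mark of $x^\infty$ crosses the junction of two copies of $x$, because it would meet the first mark of the second copy. So the smallest marks of $x^\infty$ are exactly those at the multiples of $\ell$. Therefore $x$ is primitive and no other conjugate of $x$ is headed.\qed
\end{proof}

\begin{lemma}\label{lem:regular}
For $n\geq2m$, the fraction of words of length $n$ that are not regular is at most
$$
\varepsilon(n,m)=n^2\sigma^{-m}+2\exp\Bigl(-\frac{n-2m}{288\,m}\Bigr).
$$
\end{lemma}

\begin{proof}
Let $x$ be random. Two marks of $x^\infty$ starting in $[0,n)$ occupy disjoint sets of residues modulo $n$. Two fixed intervals of length $m$ with this property spell the same word with probability $\sigma^{-m}$. This accounts for the first term.

Let $p=|U_m|/\sigma^m$, and let $a_\ell$ be the probability that a random word of length $\ell$ has no mark. Since $U_m$ is non-overlapping, the words whose only mark is a suffix are exactly the products of a word without marks and a word of $U_m$. Hence, for $\ell\geq m$,
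$$
a_\ell=a_{\ell-1}-p\,a_{\ell-m}\leq(1-p)\,a_{\ell-1},
$$
and $a_\ell\leq e^{-p(\ell-m+1)}$. If $x$ has fewer than two marks, then its prefix or its suffix of length $\lfloor n/2\rfloor$ has none. This has probability at most $2e^{-p(n/2-m)}$, and $p\geq1/(144m)$.\qed
\end{proof}

\section{Comma-free codes of even length}\label{sec:cf}

If $z$ occurs in $xy$ at position $s$, then $x$ overlaps $z$ in $n-s$ letters and $z$ overlaps $y$ in $s$ letters. When $n$ is odd, one of these numbers is even. It is then enough that all overlaps between codewords have odd length, as they do for a single Galois word. When $n=2h$ parity no longer tells the two overlaps apart, but one of them has at least $h$ letters. We exclude all such long overlaps.

\begin{definition}\label{def:code}
Let $n=2h$ with $h\geq2m$. The code $C_{n,m}$ consists of the words $z\in\Sigma^n$ such that:
\begin{enumerate}
\item[(a)] $z$ has a mark at position $h$, strictly smaller than all its other marks;
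\item[(b)] none of the words $z[j,h-1]$ with $0\leq j<m$ is headed.
\end{enumerate}
\end{definition}

\begin{example}
The role of (b) can be seen by taking single letters as marks, with $m=1$ and $n=4$. The words $x=3323$, $y=1303$ and $z=2313$ satisfy (a), and $z$ occurs in the middle of $xy$. Condition (b) rejects $z$, because its first half $23$ is headed.\qed
\end{example}

\begin{lemma}\label{lem:cf}
No word of $C_{n,m}$ overlaps a word of $C_{n,m}$ in $h$ or more letters. In particular, $C_{n,m}$ is comma-free.
\end{lemma}

\begin{proof}
Suppose that in some word $T$ the codeword $x$ occurs at position $0$ and the codeword $z$ occurs at position $s$, with $0<s\leq h$. The marks given by (a) are at positions $h$ and $s+h$ of $T$.

If $s\leq h-m$, both marks lie inside $x$ and both lie inside $z$. By (a), each is strictly smaller than the other, which is impossible.

Otherwise let $j=h-s$, so that $0\leq j<m$. Then $z[j,h-1]=x[h,h+s-1]$. This word has length $s>h-m\geq m$, and it begins with the central mark of $x$. Since $x$ satisfies (a), it is headed. So $z$ violates (b).\qed
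\end{proof}

The next lemma shows that condition (b) costs little.

\begin{lemma}\label{lem:size}
We have $|C_{n,m}|\geq\bigl(1-\varepsilon(n,m)-8m/n\bigr)\,\sigma^n/n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:regular} there are at least $(1-\varepsilon(n,m))\sigma^n/n$ regular classes. Each contains a word satisfying (a), obtained by rotating its smallest mark to position $h$.

Suppose that $z$ satisfies (a) but not (b). Then $z[h,n-1]$ is headed, and so is $z[j,h-1]$ for some $j<m$. These two factors are disjoint. By Lemma~\ref{lem:headed}, the number of such words $z$ is at most
$$
\sum_{j=0}^{m-1}\sigma^j\cdot\frac{\sigma^{h-j}}{h-j}\cdot\frac{\sigma^h}{h}
\;\leq\;\frac{2m}{h^2}\,\sigma^n=\frac{8m}{n}\cdot\frac{\sigma^n}{n}.
$$
Subtracting gives the claim.\qed
\end{proof}

Our main result now follows from a suitable choice of $m$.

\begin{theorem}\label{th:main}
For every $\sigma\geq2$ and every even $n$,
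$$
\Bigl(1-O\Bigl(\frac{1+\log_\sigma n}{n}\Bigr)\Bigr)\frac{\sigma^n}{n}\;\leq\;\CF(\sigma,n)\;\leq\;\frac{\sigma^n}{n}.
$$
\end{theorem}

\begin{proof}
The upper bound was recalled in Section~\ref{sec:prel}. Let $m=9+\lceil3\log_\sigma n\rceil$, so that $m\leq10+3\log_2n$. We may assume $n\geq4m$, since the lower bound is trivial for bounded $n$. Both terms of $\varepsilon(n,m)$ are $O(1/n)$, uniformly in $\sigma$. We conclude by Lemmas~\ref{lem:cf} and~\ref{lem:size}.\qed
\end{proof}

For odd $n$ the ratio $n\,\CF(\sigma,n)/\sigma^n$ tends to $1$ as the alphabet grows. For even $n$ it does not. To see this, we combine the three-level argument on half-words from~\cite{GGW} with the standard count of boxes in a dense set, which goes back to Erd\H{o}s~\cite{Erdos}.

\begin{theorem}\label{th:upper}
For every $\sigma\geq2$ and $n=2h$, we have $\CF(\sigma,n)\leq(1-3^{-h2^h})\,\sigma^n/n$.
\end{theorem}

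\begin{proof}
Let $C$ be comma-free. Consider the digraph on $\Sigma^h$ with an arc from $u$ to $v$ whenever $uv\in C$. It has no walk $u_1,u_2,u_3,u_4$ with three arcs, since $u_2u_3$ would occur in the middle of $u_1u_2\cdot u_3u_4$. Define the \emph{level} of $u$ as the largest number of arcs in a walk ending at $u$. Levels belong to $\{0,1,2\}$, and the two halves of a codeword have different levels.

Color each $u\in\Sigma^h$ by the list of the levels of its rotations by $0,1,\ldots,h-1$ positions. Some color class $E$ has density at least $3^{-h}$. A \emph{mixture} of $u,v\in\Sigma^h$ is a word whose $i$-th letter is $u[i]$ or $v[i]$, for each $i$. Let $u$ and $v$ be independent and random. Let $P_i$ be the probability that $E$ contains all the mixtures that agree with $u$ from position $i$ on. Then $P_0\geq3^{-h}$. If we fix all letters except $u[i]$ and $v[i]$, the event defining $P_{i+1}$ is the conjunction of two independent copies of the event defining $P_i$. Hence $P_{i+1}\geq P_i^2$ by the Cauchy-Schwarz inequality, and $P_h\geq3^{-h2^h}$.

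Suppose that all mixtures of $u$ and $v$ lie in $E$. The two halves of any conjugate of $uv$ are, in some order and for some $j<h$,
$$
u[j,h-1]\,v[0,j-1]\qquad\mbox{and}\qquad v[j,h-1]\,u[0,j-1].
$$
These are the rotations by $j$ of two mixtures, so they have the same level. Thus no conjugate of $uv$ belongs to $C$. Exactly $n|C|$ words have a conjugate in $C$, so $n|C|\leq(1-P_h)\sigma^n$.\qed
\end{proof}

Letting $\sigma\to\infty$ in Theorems~\ref{th:main} and~\ref{th:upper} gives the following.

\begin{corollary}
For every even $n$, we have $1/n-O(1/n^2)\leq\alpha_n<1/n$.\qed
\end{corollary}

\section{Sampling schemes: a synopsis}

In this section we recall the definitions and the lower bound of~\cite{Kille}.

Let $w\geq2$, $k\geq1$ and $n=w+k$. A \emph{sampling scheme} is a map $f:\Sigma^{n-1}\to\{0,\ldots,w-1\}$. Given a bi-infinite word $T$, its $i$-th \emph{window} is $W_i=T[i,i+n-2]$, and its $i$-th \emph{sample} is $s_i=i+f(W_i)$. The scheme is \emph{forward} if $s_i\leq s_{i+1}$ for all $T$ and $i$. In that case the word $T[i,i+n-1]$ is \emph{charged} if $s_i<s_{i+1}$. The \emph{density} of $f$ is the fraction of charged words in $\Sigma^n$, which is the expected fraction of sampled positions in a random text. We denote by $d(w,k)$ the least density of a forward scheme, and we set
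$$
g(w,k)=\sigma^{-n}\sum_{p\mid n}M(p)\Bigl\lceil\frac pw\Bigr\rceil .
$$
We include the short proof of the bound, since our schemes are designed to match it class by class.

\begin{proposition}[\cite{Kille}]\label{prop:lower}
We have $d(w,k)\geq g(w,k)$ and $d(w,k)\geq d(w,k+1)$.
\end{proposition}

\begin{proof}
Let $x\in\Sigma^n$, and let $p$ be the least period of $T=x^\infty$. Then $s_p=s_0+p$, while $s_{i+1}-s_i\leq w$ for all $i$. So the class of $x$ contains at least $\lceil p/w\rceil$ charged words. For the second inequality, a scheme for $k$ becomes a scheme for $k+1$ by ignoring the last letter of the window.\qed
\end{proof}

\section{Sampling schemes of almost optimal density}\label{sec:sampling}

For a position $a$, let $\res{a}{i}$ be the integer in $[i,i+w)$ congruent to $a$ modulo $w$. Note that $\res{a}{i}\leq a$ when $a\geq i$. Marks and anchors of factors of $T$ are given by their positions in $T$. The mark $b$ lies in $W_i$ exactly when $e(b)<i\leq b$, where
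$$
e(b)=b-n+m.
$$

We begin with the case $k\equiv1\pmod w$, so that $w$ divides $n-1$, and we assume $n\geq2m$. We would like to sample $\res{b}{i}$, where $b$ is the anchor of $W_i$. This rule is not forward, because the sample may move back when a new anchor enters the window. We therefore keep the previous sample for a while. The decision to keep it must use only letters that remain visible during the wait.

Let $D$ be the least multiple of $w$ with $D\geq m$. Then $w\leq D\leq\min(n-1,\,m+w-1)$. For a mark $b$, set $c(b)=b-n+1+D$. We have
$$
c(b)\equiv b\pmod w,\qquad e(b)<c(b)\leq\min(b,\,e(b)+w).
$$
If $T[c(b),b-1]$ has an anchor $a$, let $q(b)=\max(c(b),\res{a}{e(b)})$. Otherwise let $q(b)=c(b)$. In both cases
\begin{equation}\label{eq:q}
c(b)\leq q(b)\leq e(b)+w.
\end{equation}

\begin{definition}\label{def:scheme}
A mark $b$ of $W_i$ is \emph{young} if $i\leq c(b)$, and \emph{old} otherwise. We set
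$$
s_i=\begin{cases}
i&\text{if $W_i$ has no mark,}\\
q(b)&\text{if the anchor $b$ of $W_i$ is young,}\\
\res{b}{i}&\text{if the anchor $b$ of $W_i$ is old.}
\end{cases}
$$
\end{definition}

If $b$ is young, then $T[c(b),b-1]$ is part of $W_i$, and \eqref{eq:q} gives $i\leq q(b)<i+w$. So $s_i-i$ depends only on $W_i$, and we have defined a sampling scheme.

Observe that $s_i=i$ whenever the anchor of $W_i$ is $i$. This is clear if the anchor is old. If it is young, then $c(i)=i$, and hence $q(i)=i$.

\begin{lemma}\label{lem:entry}
If the anchor $b$ of $W_{i+1}$ satisfies $e(b)=i$, then $s_i<c(b)$ or $s_{i+1}=s_i$.
\end{lemma}

\begin{proof}
The mark $b$ is young in $W_{i+1}$, so $s_{i+1}=q(b)$. If $W_i$ has no mark, then $s_i=i<c(b)$. Otherwise let $a$ be its anchor. Since marks are disjoint, $a+m\leq b$.

If $a$ is young in $W_i$, then \eqref{eq:q} gives $s_i\leq e(a)+w\leq b-n+w<c(b)$. If $a$ is old and $a<c(b)$, then $s_i=\res{a}{i}\leq a<c(b)$. Finally, let $a$ be old and $a\geq c(b)$. The factor $T[c(b),b-1]$ is part of $W_i$ and contains the mark $a$, so $a$ is its anchor. Hence $s_{i+1}=\max(c(b),s_i)$, and the claim follows.\qed
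\end{proof}

\begin{lemma}\label{lem:forward}
The scheme of Definition~\ref{def:scheme} is forward.
\end{lemma}

\begin{proof}
There is nothing to prove if $s_i=i$. Otherwise $W_i$ has an anchor $a>i$, which also lies in $W_{i+1}$. So the anchor of $W_{i+1}$ is either $a$ or a mark $b$ with $e(b)=i$. In the latter case $s_{i+1}\geq c(b)$, and Lemma~\ref{lem:entry} gives $s_i\leq s_{i+1}$.

Suppose that the anchor is still $a$. If $a$ is young in both windows, or old in both, then $s_{i+1}=s_i$. Otherwise $i=c(a)\equiv a\pmod w$, and $s_{i+1}=i+w>s_i$.\qed
\end{proof}

\begin{lemma}\label{lem:exact}
Every regular class of length $n$ contains exactly $\lceil n/w\rceil$ charged words.
\end{lemma}

\begin{proof}
By the proof of Proposition~\ref{prop:lower}, only the upper bound is needed. Choose $x$ in the class so that the smallest marks of $T=x^\infty$ are at the multiples of $n$. Then $s_0=0<s_1$. So the number of charged words in the class is the number of distinct values among $s_1,\ldots,s_n$. Note that $e(n)=m$ and $c(n)=D+1$.

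The marks starting strictly between $0$ and $n$ start in $[m,n-m]$, and there is at least one. Each of $W_1,\ldots,W_m$ contains exactly these marks. So these windows have a common anchor $a$, and $e(a)\leq0$. The samples taken while $a$ is old are congruent to $a$ modulo $w$. If $a$ is young in one of these windows, then $1\leq c(a)\leq q(a)\leq w$ by~\eqref{eq:q}, and the samples taken while $a$ is old are at least $c(a)+w>w$. In all cases, each of the intervals
$$
[1,w],\quad[w+1,2w],\quad\ldots,\quad[D+1,D+w]
$$
contains at most one of the values $s_1,\ldots,s_m$, and together they contain all of them. A value in the last interval must be $s_m$, and then $s_m=s_{m+1}$ by Lemma~\ref{lem:entry}. Therefore $s_1,\ldots,s_{m+1}$ take at most $D/w+1$ values.

The windows $W_{m+1},\ldots,W_n$ have anchor $n$. So $s_{m+1}=\cdots=s_{D+1}$, and the later samples belong to $\{D+1+w,\,D+1+2w,\ldots,n\}$. This set has $(n-1-D)/w$ elements. The total is at most $(n-1)/w+1=\lceil n/w\rceil$.\qed
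\end{proof}

These lemmas yield the main result of the section.

\begin{theorem}\label{th:one}
For every $\sigma\geq2$, $w\geq2$ and $k\equiv1\pmod w$, with $n=w+k$,
$$
g(w,k)\leq d(w,k)\leq g(w,k)+O\bigl(e^{-\sqrt n/600}\bigr).
$$
\end{theorem}

\begin{proof}
The lower bound is Proposition~\ref{prop:lower}. For the upper bound we may assume $n\geq81$, and we take $m=\lceil\sqrt n\,\rceil$. There are at most $M(n)$ regular classes. By Lemmas~\ref{lem:regular}, \ref{lem:forward} and~\ref{lem:exact},
$$
d(w,k)\leq\sigma^{-n}M(n)\lceil n/w\rceil+\varepsilon(n,m)\leq g(w,k)+\varepsilon(n,m).
$$
For our choice of $m$, the last term is $O(e^{-\sqrt n/600})$.\qed
\end{proof}

When $w$ is small compared with $k$, the length of the marks can itself be a multiple of $w$. We then reach the same density with windows that are one letter shorter.

\begin{theorem}\label{th:zero}
For every $\sigma\geq2$, $w\geq2$ and $k\equiv0\pmod w$, with $n=w+k\geq w^2$,
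$$
g(w,k+1)\leq d(w,k)\leq g(w,k+1)+O\bigl(e^{-\sqrt n/600}\bigr).
$$
\end{theorem}

\begin{proof}
The lower bound follows from Proposition~\ref{prop:lower}. Assume $n\geq81$, and let $m$ be the least multiple of $w$ with $m\geq\sqrt n$, so that $m<2\sqrt n$. Set $s_i=\res{b}{i}$ if $W_i$ has anchor $b$, and $s_i=i$ if it has no mark.

This scheme is forward. Indeed, if $s_i>i$, then the anchor of $W_i$ also lies in $W_{i+1}$. Either it remains the anchor and $s_{i+1}=s_i$, or it is replaced by a mark $b$ with $e(b)=i$. In that case $b\equiv i\pmod w$ and $s_{i+1}=i+w$.

Let $N=n+1$. Let $T=x^\infty$ for a regular word $x$ of length $N$, with the smallest marks at the multiples of $N$. As before $s_0=0$, and we count the values of $s_1,\ldots,s_N$. The windows $W_{m+2},\ldots,W_N$ have anchor $N$ and give the $(n-m)/w$ values $m+1+w,\ldots,N$.

Let $a$ be the smallest mark starting strictly between $0$ and $N$, so that $m\leq a\leq N-m$. There are three cases.
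\begin{enumerate}
\item If $m<a<N-m$, then $a$ is the anchor of $W_1,\ldots,W_{m+1}$. Their samples are congruent modulo $w$ and lie in $[1,m+w]$.
\item If $a=m$, then $a$ is the anchor of $W_1,\ldots,W_m$. Their samples lie in $\{w,2w,\ldots,m\}$.
\item If $a=N-m$, then $a$ is the anchor of $W_2,\ldots,W_{m+1}$. Their samples lie in $\{w+1,2w+1,\ldots,m+1\}$.
\end{enumerate}
In each case $s_1,\ldots,s_{m+1}$ take at most $m/w+1$ values. Hence the sample changes at most $n/w+1=\lceil N/w\rceil$ times in a period.

For a random $x\in\Sigma^N$, each factor of length $n$ of $x^\infty$ is uniformly distributed. So the density is the expected number of changes in a period, divided by $N$. It is at most $\sigma^{-N}M(N)\lceil N/w\rceil+\varepsilon(N,m)$, which gives the claim.\qed
\end{proof}

\section{Efficient computation}

Neither the codes nor the schemes need to be stored in tables.

\begin{proposition}
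Assume that letters are compared in constant time. Membership in $C_{n,m}$, and the sample of a window under either scheme of Section~\ref{sec:sampling}, can be computed in $O(n)$ time.
\end{proposition}

\begin{proof}
We apply $\varphi$ and find the occurrences of $\theta$ with a linear time string matching algorithm. There is a mark at position $i$ exactly when $\theta$ occurs at $i$, it does not occur at any position of $[i+1,i+m-2r]$, and $11$ occurs at $i+m-2$. There are at most $n/m$ marks, and two of them are compared in $O(m)$ time. So in $O(n)$ time we can find the anchor of a factor and check whether it is strictly smaller than the other marks. A sample requires at most two such computations. So does Definition~\ref{def:code}, because at most one mark starts in $[0,m)$.\qed
\end{proof}

We have not optimized the constants, and our estimates are informative only for large $n$. Two questions remain. The first is the true order of $1-n\alpha_n$ for even $n$, which we have placed between a doubly exponentially small quantity and $O(1/n)$. The second is whether the error term in Theorem~\ref{th:one} can be removed for all $w$, as conjectured in~\cite{Kille}.

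\end{document}
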